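\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wT}{\widetilde{T}}

\title{Subspaces with small products and multiplication in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bilinear complexity $\mu_q(n)$ of multiplication in $\fqn$ is at least $2n-1$. In 1992 Shokrollahi used elliptic curves to show that it equals $2n$ in a certain range, and the converse has remained open. We prove the converse for all $q$ and all $n\geq 100$. More generally, if $\mu_q(n)=2n+g-1$ and $n\geq(6g+4)^2$, then there is a curve of genus at most $g$ with at least $2n-17g-4$ rational points. This yields new exact values of $\mu_q(n)$ and new lower bounds. The main tool is an extension of the linear Vosper theorem to pairs of subspaces of $\fqn$ whose product is small but not minimal.
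\end{abstract}

\section{Introduction}

The \emph{bilinear complexity} $\mu_q(n)$ of $F=\fqn$ is the least $N$ for which there are $\fq$-linear forms $a_i,b_i$ on $F$ and elements $w_i\in F$, indexed by a set $I$ of size $N$, such that
\begin{equation}\label{eq:alg}
xy=\sum_{i\in I}a_i(x)b_i(y)w_i\qquad\text{for all }x,y\in F.
\end{equation}
It is the tensor rank of the multiplication of $F$; see \cite{survey} for a survey. Winograd \cite{Win} and de Groote \cite{dG} proved that $\mu_q(n)\geq 2n-1$, with equality exactly when $2n\leq q+2$. D.~V.~and G.~V.~Chudnovsky \cite{CC} obtained algorithms by interpolating on algebraic curves. Let $N_q(g)$ be the largest number of rational points of a curve of genus $g$ over $\fq$. Shokrollahi \cite{Sho} showed that $\mu_q(n)=2n$ when $q+2<2n<N_q(1)$. Whether this range is also necessary is recorded as an open question in \cite{BCPR,survey}. The general lower bounds come from coding theory and have the form $2n+\Omega(n/q)$; see \cite{STV}. To our knowledge, no general bound beyond $2n$ was known for $n\leq q$.

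\vspace{0.5cm}

We show that every sufficiently short algorithm produces a curve with many points (Theorem \ref{th:main}). Consequently, for every $q$ and every $n\geq100$,
\[ \mu_q(n)=2n\quad\Longleftrightarrow\quad q+2<2n\leq N_q(1). \]
So the question has a positive answer, once the upper endpoint is included, apart from finitely many pairs $(q,n)$ which we do not decide. For $n\geq256$ we also determine when $\mu_q(n)=2n+1$, and for all $q$ and $n\geq2$ we prove
\[ \mu_q(n)\geq 2n-1+\min\left\{\frac{\sqrt n-4}{6},\ \frac{2n-q-2}{2\sqrt q+17}\right\}. \]

Our strategy is taken from the classification of $(n-2)$-clubs by Napolitano, Polverino, Santonastaso and Zullo \cite{clubs}. They attach to an extremal object two subspaces $S,T$ of $F$ with a small product, and recover the object from a linear version of Vosper's theorem. An algorithm of length $2n+g-1$ likewise gives many pairs with $\dim ST\leq\dim S+\dim T+g-1$. The linear Vosper theorem of Bachoc, Serra and Z\'emor \cite{BSZ} concerns $g=0$. Larger $g$ has been studied in transcendental extensions \cite{BCZ,CZ,TW}, where a function field is given in advance. In a finite field the function field has to be constructed, and we do this in Theorem \ref{th:lift}. The proof combines Hamidoune's isoperimetric method \cite{Ham}, in the linear form of \cite{BSZ}, with the classical construction of a curve from commuting operators \cite{Mum}. The statement is close in spirit to the extensions of Castelnuovo's lemma in \cite{EH}.

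\vspace{0.5cm}

Section \ref{sec:prel} collects what we need on algorithms, function fields and products of subspaces. In Section \ref{sec:small} we lift subspaces with small products to function fields. In Section \ref{sec:curves} we lift an algorithm and count the rational places it provides. The consequences for $\mu_q(n)$ are drawn in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prel}

Throughout, $n\geq2$, and subspaces, dimensions and degrees are taken over $\fq$. We write $ST$ for the span of the products $xy$ with $x\in S$ and $y\in T$.

\subsection{Bilinear algorithms}

Given \eqref{eq:alg}, put $x*y=(a_i(x)b_i(y))_{i\in I}\in\fq^I$, and let $S*T$ be the span of these vectors for $x\in S$ and $y\in T$. A linear map sends $x*y$ to $xy$, so $\dim ST\leq\dim S*T$. The following facts are standard.

\begin{lemma}\label{lem:code}
Suppose that \eqref{eq:alg} holds with $N=2n+g-1$.
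\begin{enumerate}[(a)]
\item If $x\neq0$, at least $n$ of the $a_i(x)$ and at least $n$ of the $b_i(x)$ are nonzero. Hence any $n+g$ of the $a_i$, or of the $b_i$, span the dual of $F$.
\item $n\leq q(g+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $w_i$ with $a_i(x)\neq0$ span $xF=F$, which gives (a). For (b), take a $2$-dimensional subspace killed by $n-2$ of the $a_i$, and let $\lambda\leq n+g+1$ be the number of $a_i$ that are nonzero on it. Each of its $q+1$ one-dimensional subspaces is killed by at most $\lambda-n$ of these forms. Thus $\lambda\leq(q+1)(\lambda-n)$, that is, $n\leq q(\lambda-n)$.
\end{proof}

\subsection{Function fields}

We refer to \cite{Sti}. Let $\cF$ be a function field in one variable over $\fq$, with full constant field $\mathbb F_{q^e}$. Every degree is a multiple of $e$, and $\ell(G)=\dim L(G)\leq\deg G+e$ whenever $L(G)\neq0$. The \emph{base divisor} of a nonzero subspace $V\subseteq L(G)$ is the largest $Z\geq0$ with $V\subseteq L(G-Z)$. We call $V$ \emph{free} if $Z=0$.

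When $e=1$, the field $\cF$ is the function field of a smooth, absolutely irreducible projective curve, say of genus $\gamma$. A special divisor $G$ with $L(G)\neq0$ then satisfies $\ell(G)\leq\gamma$ and, by Clifford's theorem, $\ell(G)\leq1+\frac12\deg G$. If $\deg G\geq2\gamma+1$, then $G$ is very ample, so the hyperplanes of $L(G)$ have base divisors of degree at most one.

\begin{lemma}\label{lem:hyp}
Let $V\subseteq L(G)$ be free, with $\deg G\leq\dim V-1+h$ and $h\geq0$. Let $\Sigma$ be the sum of the base divisors of degree at least two of the hyperplanes of $V$.
\begin{enumerate}[(a)]
\item If $e=1$ and $\dim V\geq h+2$, then $\deg\Sigma\leq2h$.
\item If $e\geq2$ and $\dim V\geq h+3$, then $\deg\Sigma\leq2h+e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $m<\dim V$ distinct hyperplanes, with base divisors $Z_1,\ldots,Z_m$. Their supports are disjoint, as $V$ is free. The intersection of the hyperplanes lies in $L(G-\sum Z_i)$, so $\dim V-m\leq\deg G-\sum\deg Z_i+e$. Therefore
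\[ \sum_{i=1}^m(\deg Z_i-1)\leq h+e-1. \]
Each divisor occurring in $\Sigma$ contributes at least $\max\{1,e-1\}$ to this sum. So there are at most $h$ of them in case (a) and at most $h+1$ in case (b). Applying the inequality to all of them gives the bounds.
\end{proof}

The next lemma is Castelnuovo's base-point-free pencil trick.

\begin{lemma}\label{lem:pencil}
Let $e=1$, let $V\subseteq L(G)$ be free with $\dim V\geq2$, and let $W\subseteq L(G')$. Then $\dim VW\geq2\dim W-\ell(G'-G)$.
\end{lemma}
\begin{proof}
After extending the constants to $\overline{\fq}$, choose $f,f'\in V$ spanning a free subspace. If $fw=f'w'$ with $w,w'\in W$, then $w/f'\in L(G'-G)$. Hence $\dim(fW\cap f'W)\leq\ell(G'-G)$.
\end{proof}

\subsection{Known algorithms}

We use the construction of \cite{CC} in the form given by Randrianarivony's namesake argument in \cite{Ran}, and recall the short proof.

\begin{proposition}\cite{CC,Ran}\label{prop:CC}
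Let $1\leq g<n$. If a curve of genus $g$ over $\fq$ has a place $Q$ of degree $n$ and at least $2n+g-1$ rational places, then $\mu_q(n)\leq2n+g-1$.
\end{proposition}
\begin{proof}
Let $G$ be a sum of $2n+g-1$ distinct rational places and let $W$ be a canonical divisor. Suppose that $\ell(H)=0$ and $\deg H\leq g-2$. The rational places $P$ with $\ell(H+P)>0$ lie in the base divisor of $L(W-H)$, which has degree at most $g$. There are more than $2g$ rational places. So, starting from very negative divisors and adding one place at a time, we find $D_1$ and then $D_2$, both of degree $n+g-1$, with
\[ \ell(D_1-Q)=\ell(D_2-Q)=\ell(D_1+D_2-G)=0. \]
Evaluation at $Q$ identifies each $L(D_i)$ with $F$, and an element of $L(D_1+D_2)$ is determined by its values on $G$. This gives \eqref{eq:alg}.
\end{proof}

A place of degree $n$ exists if $2g+1\leq q^{(n-1)/2}(\sqrt q-1)$ \cite[Corollary 5.2.10]{Sti}, which holds in all our applications. We also need the following bounds, where $m=\lfloor2\sqrt q\rfloor$; see \cite{Serre}:
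\begin{equation}\label{eq:Nq}
N_q(g)\leq q+1+gm,\qquad N_q(1)\geq q+m,\qquad N_q(2)\geq q+2m-1\quad(q>9).
\end{equation}

\subsection{Products of subspaces}

Let $\Pi$ be the sum of the proper subfields of $F$ containing $\fq$. Every element of $F\setminus\Pi$ generates $F$ over $\fq$. Moreover $\Pi\neq F$. Indeed, $\Pi$ is killed by the polynomial $(X^n-1)/\Phi_n(X)$ evaluated at the Frobenius map, where $\Phi_n$ is the cyclotomic polynomial, and this is a nonzero $q$-polynomial of $q$-degree less than $n$.

Fix a subspace $S$ of $F$ containing $1$, and put $\partial X=\dim SX-\dim X$ for every subspace $X$. Then $\partial(uX)=\partial X$ for $u\in F^*$. Since $S(X+Y)=SX+SY$ and $S(X\cap Y)\subseteq SX\cap SY$, we have
\begin{equation}\label{eq:sub}
\partial(X+Y)+\partial(X\cap Y)\leq\partial X+\partial Y.
\end{equation}
Finally, let $X^*=(SX)^\perp$, with respect to the trace form. Then $SX^*\subseteq X^\perp$, so $\partial X^*\leq\partial X$.

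\section{Classification of subspaces with small products}\label{sec:small}

In this section $d\geq1$, and we assume that
\begin{equation}\label{eq:H1}
q>2d,\qquad n\geq d^2+6d+2,\qquad 1\in S\not\subseteq\Pi,
\end{equation}
and that some subspace $T$ satisfies
\begin{equation}\label{eq:H2}
\dim ST\leq\dim T+d,\qquad\min\{\dim T,\ n-\dim ST\}>\frac{d(d+1)}2.
\end{equation}
We first find subspaces that grow exactly linearly under multiplication by $S$. We then show that such growth comes from a curve.

\begin{lemma}\label{lem:ladder}
There are an integer $\kappa$ with $1\leq\kappa\leq d$, subspaces $X_0,X_1,X_2,X_3$ of $F$ and an element $\theta\in S\setminus\Pi$ with the following properties:
\begin{enumerate}[(a)]
\item $X_{r+1}=SX_r$ and $\dim X_{r+1}=\dim X_r+\kappa$ for $r=0,1,2$;
\item multiplication by $\theta$ induces bijections $X_1/X_0\to X_2/X_1\to X_3/X_2$.
\end{enumerate}
\end{lemma}
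\begin{proof}
Put $m_0=1+d(d+1)/2$. For $1\leq m\leq m_0$, let $\cR_m$ be the family of subspaces $X$ with $\dim X\geq m$ and $n-\dim SX\geq m$, and let $\kappa(m)$ be the minimum of $\partial$ on $\cR_m$. The function $\kappa(m)$ is non-decreasing. It is at most $d$ because $T\in\cR_m$, and at least $1$ because $S$ generates $F$.

Define $m_1=1$ and $m_{i+1}=m_i+\kappa(m_i)$. As long as $\kappa(m_1)<\cdots<\kappa(m_i)$, we have $m_{i+1}\leq1+(1+\cdots+d)=m_0$. Hence there is an $m$ such that $\kappa:=\kappa(m)$ satisfies $m+\kappa\leq m_0$ and $\kappa(m+\kappa)=\kappa$. Choose $X_0\in\cR_{m+\kappa}$ with $\partial X_0=\kappa$. The subspace $X_0^*$ has the same two properties, and $\dim X_0+\dim X_0^*=n-\kappa$. So we may assume that $\dim X_0\leq(n-\kappa)/2$.

Say that $Y$ is \emph{in range} if $m\leq\dim Y\leq\dim X_0+3\kappa$. Such a $Y$ has $\partial Y\geq\kappa$. Otherwise $n-\dim SY>(n-7\kappa)/2\geq m_0-\kappa\geq m$, so $Y\in\cR_m$, contrary to the definition of $\kappa$. Call $Y$ \emph{tight} if it is in range and $\partial Y=\kappa$. By \eqref{eq:sub}, the sum and the intersection of two tight subspaces are tight, provided both are in range.

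We claim that if $Y$ is tight and $\dim X_0\leq\dim Y\leq\dim X_0+2\kappa$, then $SY$ is tight. Let $1=y_1,\ldots,y_s$ be a basis of $S$. The intersection of $y_1Y+\cdots+y_iY$ with $y_{i+1}Y$ contains $Y\cap y_{i+1}Y$, which has dimension at least $\dim Y-\kappa\geq m$. Their sum lies in $SY$, so it is in range. The claim follows by induction on $i$. In particular the spaces $X_r=S^rX_0$, for $r\leq3$, are tight, and (a) holds.

Now take a maximal chain of tight subspaces $X_0=Y_0\subsetneq\cdots\subsetneq Y_l=X_2$ passing through $X_1$, so that $l\leq2\kappa$. For $0\neq\theta\in S$, consider $Y_{i+1}\cap\theta^{-1}SY_i$. It contains $Y_i$, and $Y_{i+1}+\theta^{-1}SY_i\subseteq\theta^{-1}X_3$. Hence it is tight, and so it equals $Y_i$ or $Y_{i+1}$. The second case occurs only if $\theta$ lies in $\{y\in S:yY_{i+1}\subseteq SY_i\}$, which is a proper subspace of $S$ because $\dim SY_{i+1}>\dim SY_i$.

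A vector space over $\fq$ is not a union of $q$ proper subspaces, and $q\geq2\kappa+1$. So some $\theta\in S$ avoids these $l$ subspaces and $\Pi$. For this $\theta$, if $v\in Y_{i+1}\setminus Y_i$ then $\theta v\notin SY_i$. Hence both maps in (b) are injective, and they are bijective by (a).
\end{proof}

\begin{theorem}\label{th:lift}
Assume \eqref{eq:H1} and \eqref{eq:H2}. Then there exist a function field $\cF$ over $\fq$, a place $Q$ whose residue field contains $F$, an effective divisor $D$ with $1\leq\deg D\leq d$, and a free subspace $\wS\subseteq L(D)$ containing $1$, such that reduction at $Q$ maps $\wS$ isomorphically onto $S$.
\end{theorem}
\begin{proof}
We use the notation of Lemma \ref{lem:ladder}. Consider the pencil formed by the two maps $X_0\to X_1$ given by inclusion and by multiplication by $\theta$. The first map is injective. As $\theta$ generates $F$, the space $X_1$ contains no nonzero $\theta$-invariant subspace. So Kronecker's normal form \cite[Chapter XII]{Gan} consists of $\dim X_1-\dim X_0=\kappa$ chains. In other words, $X_1$ has a basis
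\[ \theta^ju_k\qquad(1\leq k\leq\kappa,\ 0\leq j<e_k),\qquad\text{with all }e_k\geq1. \]

Let $M$ be the free $\fq[\tau]$-module with basis $v_1,\ldots,v_\kappa$, and define $\pi\colon M\to F$ by $\pi(\tau^jv_k)=\theta^ju_k$. Let $M_r$ be the span of the $\tau^jv_k$ with $0\leq j<e_k+r$. By Lemma \ref{lem:ladder}, $\pi$ maps $M_r$ onto $X_{r+1}$ for $r=0,1,2$. Comparing dimensions, these three maps are bijective.

For $y\in S$, let $\tilde y$ be the $\fq[\tau]$-endomorphism of $M$ sending $v_k$ to the element of $M_1$ above $yu_k$. Then $\pi(\tilde yv)=y\pi(v)$ for all $v\in M$. The map $y\mapsto\tilde y$ is linear, $\tilde1=1$ and $\tilde\theta=\tau$.

We check that $\tilde yM_0\subseteq M_1$. If $1\leq j<e_k$ and $\tilde y\tau^{j-1}v_k\in M_1$, then $\tilde y\tau^jv_k$ lies in $M_2$ and has image $y\theta^ju_k\in X_2$. Since $\pi$ is injective on $M_2$, this element lies in $M_1$, and we conclude by induction on $j$. It follows that $\tilde yM_1\subseteq M_2$. Therefore, for $y,z\in S$, the element $(\tilde y\tilde z-\tilde z\tilde y)v_k$ lies in $M_2\cap\ker\pi=0$.

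So the $\tilde y$ generate a commutative algebra $\cO$, which is finite and torsion-free over $\fq[\tau]$. The rule $\tilde y\mapsto y$ defines a surjective homomorphism $\cO\to F$. Let $\mathfrak p$ be a minimal prime contained in its kernel, and let $\cF$ be the fraction field of $\cO/\mathfrak p$. The elements of $\mathfrak p$ are zero divisors, so $\mathfrak p\cap\fq[\tau]=0$. Thus $\cF$ is a residue field of the Artinian ring $\cO\otimes\fq(\tau)$. This ring acts faithfully on $M\otimes\fq(\tau)$, so $\cF$ is a composition factor of that module, and $[\cF:\fq(\tau)]\leq\kappa$.

Let $D$ be the pole divisor of $\tau$ in $\cF$, so that $1\leq\deg D\leq\kappa$. Each $\tilde y$ is integral over $\fq[\tau]$. Since $\tilde yM_0\subseteq M_1$, the operator $\tilde y/\tau$ preserves $\bigoplus_k\fq[\tau^{-1}]\tau^{e_k-1}v_k$, and so it is integral over $\fq[\tau^{-1}]$. Hence the image $\wS$ of $\{\tilde y:y\in S\}$ in $\cF$ lies in $L(D)$. It is free because it contains $1$ and $\tau$. Finally, take for $Q$ any place above the kernel of $\cO/\mathfrak p\to F$.
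\end{proof}

\begin{remark}
The quadratic bound in \eqref{eq:H2} is essentially sharp. Let $d\geq2$, let $\theta$ generate $F$, and take $S=\langle1,\theta,\theta^{d+1}\rangle$ and $T=S^{d-2}$. Then $\dim T=d(d-1)/2$ and $\dim ST=\dim T+d$. However, $\theta$ and $\theta^{d+1}$ satisfy no polynomial relation of degree at most $d$, so the conclusion of Theorem \ref{th:lift} fails.
\end{remark}

\section{Curves from short algorithms}\label{sec:curves}

In this section we assume that
\[ \mu_q(n)=2n+g-1,\qquad g\geq1,\qquad n\geq(6g+4)^2, \]
and we fix an algorithm \eqref{eq:alg} of this length. All its forms $a_i,b_i$ are nonzero.

By Lemma \ref{lem:code}, there are disjoint sets $J,K\subseteq I$ of size $n-1$ such that the $a_j$ with $j\in J$ are independent, and so are the $b_k$ with $k\in K$. The set $I_0=I\setminus(J\cup K)$ has size $g+1$. After multiplying the variables $x$ and $y$ by suitable elements of $F^*$, we may assume that $a_j(1)=0$ for $j\in J$ and $b_k(1)=0$ for $k\in K$. Choose bases $\{1\}\cup\{x_j:j\in J\}$ and $\{1\}\cup\{y_k:k\in K\}$ of $F$ with
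\[ a_{j'}(x_j)=\delta_{jj'}\quad(j,j'\in J),\qquad b_{k'}(y_k)=\delta_{kk'}\quad(k,k'\in K). \]
For $\alpha\subseteq J$ and $\beta\subseteq K$, put $S(\alpha)=\langle1,x_j:j\in\alpha\rangle$ and $T(\beta)=\langle1,y_k:k\in\beta\rangle$. The space $S(\alpha)*T(\beta)$ is supported on $\alpha\cup\beta\cup I_0$. This gives the pairs with small product:
\begin{equation}\label{eq:small}
\dim S(\alpha)T(\beta)\leq\dim S(\alpha)*T(\beta)\leq\dim S(\alpha)+\dim T(\beta)+g-1.
\end{equation}

We first choose a pair that controls the rest of the algorithm. For the chosen $S$ and $T$ and for $i\in I$, we write $S_i=S\cap\ker a_i$ and $T_i=T\cap\ker b_i$.

\begin{lemma}\label{lem:stable}
There are $\alpha,\beta$ such that $S=S(\alpha)$ and $T=T(\beta)$ have dimensions $s$ and $t$ with
\[ 2g+2\leq t\leq3g+2,\qquad s=t+2g,\qquad S\not\subseteq\Pi, \]
and such that, for all $j\in J\setminus\alpha$ and $k\in K\setminus\beta$, the spaces $T_j$ and $S_k$ are hyperplanes of $T$ and $S$, and
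\[ x_j*T_j\subseteq S*T,\qquad S_k*y_k\subseteq S*T,\qquad x_jy_k\in ST+\langle x_j,y_k\rangle. \]
\end{lemma}
\begin{proof}
Call $j\in J$ \emph{bad} if $b_j(1)=0$, and call $k\in K$ \emph{bad} if $a_k(1)=0$. By Lemma \ref{lem:code}, at most $g$ indices of each kind are bad. Start with a set $\alpha$ of size $4g+1$ that contains the bad indices of $J$, an index $j$ with $x_j\notin\Pi$, and, for each bad $k$, an index $j$ with $a_k(x_j)\neq0$. Then no $a_k$ with $k\in K$ vanishes on $S(\alpha)$.

Put $\varepsilon(\alpha,\beta)=\dim S(\alpha)*T(\beta)-|\alpha|-|\beta|-1$. We have $\varepsilon(\alpha,\emptyset)=0$, and always $\varepsilon\leq g$. Adding an index to $\alpha$ or to $\beta$ introduces a product that is nonzero at this index, where all earlier products vanish. So $\varepsilon$ never decreases as the sets grow.

Take $\beta$ of size $2g+1$ containing the bad indices of $K$. While there are $j\in J\setminus\alpha$ and $k\in K\setminus\beta$ whose joint addition increases $\varepsilon$, add them. This happens at most $g$ times, so $s$ and $t$ are as stated. At the end, for all such $j$ and $k$,
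\[ S(\alpha\cup\{j\})*T(\beta\cup\{k\})=S*T\oplus\langle x_j*1\rangle\oplus\langle1*y_k\rangle. \]
On the right, $S*T$ consists exactly of the vectors that vanish at both $j$ and $k$. The three inclusions follow. Finally, $1\notin T_j$ and $1\notin S_k$, as $j$ and $k$ are not bad.
\end{proof}

Fix $S$ and $T$ as in Lemma \ref{lem:stable}. In what follows $j$ ranges over $J\setminus\alpha$ and $k$ over $K\setminus\beta$, unless stated otherwise.

\begin{proposition}\label{prop:alglift}
There exist a curve $\cX$ over $\fq$ of genus $\gamma\leq g$, a place $Q$, effective divisors $D$ and $E$, free subspaces $\wS\subseteq L(D)$ and $\wT\subseteq L(E)$, and functions $\tilde x_j,\tilde y_k$ with the following properties.
\begin{enumerate}[(a)]
\item Reduction at $Q$ maps $\wS$, $\wT$ and $\wS\wT$ isomorphically onto $S$, $T$ and $ST$. It maps $\tilde x_j$ to $x_j$ and $\tilde y_k$ to $y_k$.
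\item $\deg D\leq s-1+g$ and $\deg E\leq t-1+2g-\gamma$.
\item $\tilde x_j\wT_j\subseteq\wS\wT$ and $\wS_k\tilde y_k\subseteq\wS\wT$, where $\wT_j$ and $\wS_k$ correspond to $T_j$ and $S_k$.
\item Let $Y_j$ and $Z_k$ be the least effective divisors with $\tilde x_j\in L(D+Y_j)$ and $\tilde y_k\in L(E+Z_k)$. Then $Y_j$ is at most the base divisor of $\wT_j$, and $Z_k$ is at most the base divisor of $\wS_k$. The supports of $Y_j$ and $Z_k$ are disjoint.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d=s-1+g\leq6g+1$. Then $n\geq(d+3)^2$, and $q\geq n/(g+1)>2d$ by Lemma \ref{lem:code}. By \eqref{eq:small}, any $T(\beta')$ of dimension $1+d(d+1)/2$ satisfies \eqref{eq:H2}. Theorem \ref{th:lift} therefore provides $\cF$, $Q$, $D$ and $\wS$. Since $\deg Q\geq n$, we have the following principle:
\begin{equation}\label{eq:P}
\text{if }G\geq0\text{ and }\deg G<n,\text{ then reduction at }Q\text{ is defined and injective on }L(G).
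\end{equation}

\emph{Lifting $T$.} For $k\in\beta$, \eqref{eq:small} gives $\dim(S+y_kS)\leq s+g+1<2s$. So $y_k$ is a quotient of two elements of $S$. The corresponding quotient in $\cF$ lifts $y_k$ and has at most $d$ poles. Let $\wT$ be spanned by $1$ and these lifts, and let $E$ be the least divisor with $\wT\subseteq L(E)$. Then $E\geq0$ and $\deg E\leq(t-1)d$, so
\[ \deg(2D+E)\leq(t+1)d\leq(3g+3)(6g+1)<n-2g. \]
By \eqref{eq:P}, reduction maps $\wS\wT$ isomorphically onto $ST$. We write $[z]$ for the lift of $z\in ST$.

\emph{Lifting the $y_k$.} Choose $0\neq x\in S_k$ and put $\tilde y_k=[xy_k]/[x]$. For $x'\in S_k$, the function $[x'][xy_k]-[x][x'y_k]\in L(2D+E)$ vanishes at $Q$, so it is zero. Hence $\wS_k\tilde y_k\subseteq\wS\wT\subseteq L(D+E)$. Comparing valuations at the places of $Z_k$ gives $\wS_k\subseteq L(D-Z_k)$.

\emph{The constant field.} Suppose that $e\geq2$. Then there are no places of degree one, so every $Z_k$ is at most the divisor $\Sigma$ attached to $\wS$ in Lemma \ref{lem:hyp}, applied with $h=g$. The space $\wT$ and the $\tilde y_k$ span an $n$-dimensional subspace of $L(E+\Sigma)$. As $e\leq\deg D\leq d$, we obtain
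\[ n\leq(t-1)d+(2g+e)+e\leq(t+1)d+2g<n, \]
a contradiction. So $e=1$, and $\cF$ is the function field of a curve $\cX$.

\emph{The genus and the degree of $E$.} Since $\deg D\leq s-1+g<2(s-1)$, Clifford's theorem shows that $D$ is nonspecial. Thus $\gamma=\deg D+1-\ell(D)\leq g$. By Lemma \ref{lem:pencil} and \eqref{eq:small},
\[ \ell(D-E)\geq2s-(s+t+g-1)=g+1. \]
So $D-E$ is nonspecial too, and $\deg E\leq\deg D-g-\gamma\leq t-1+2g-\gamma$. In particular $\deg(2D+2E)\leq22g+4<n$.

\emph{Lifting the $x_j$.} Choose $0\neq y\in T_j$ and put $\tilde x_j=[x_jy]/[y]$. Arguing as before in $L(D+2E)$, we get $\tilde x_j\wT_j\subseteq\wS\wT$ and $\wT_j\subseteq L(E-Y_j)$.

Finally, write $x_jy_k=z+\lambda x_j+\lambda'y_k$ with $z\in ST$ and $\lambda,\lambda'\in\fq$. The function $\tilde x_j\tilde y_k-[z]-\lambda\tilde x_j-\lambda'\tilde y_k$, multiplied by $[x][y]$, lies in $L(2D+2E)$ and vanishes at $Q$. It is therefore zero, and $\tilde x_j\tilde y_k\in L(D+E+\max\{Y_j,Z_k\})$. At a place common to $Y_j$ and $Z_k$, the pole order of $\tilde x_j\tilde y_k$ would be the coefficient of $D+E+Y_j+Z_k$, which is too large. This proves (d).
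\end{proof}

We can now count rational places.

\begin{theorem}\label{th:main}
Let $\mu_q(n)=2n+g-1$, with $g\geq1$ and $n\geq(6g+4)^2$. Then there is a curve $\cX$ over $\fq$ of genus $\gamma$ for which one of the following holds:
\begin{enumerate}[(1)]
\item $\gamma<g$ and $\mu_q(n)\leq|\cX(\fq)|+18g+3$;
\item $\gamma=g$ and $\mu_q(n)\leq|\cX(\fq)|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\cX$ as in Proposition \ref{prop:alglift}. Let $\cA$ be the set of rational places that are equal to some $Y_j$, and let $\cB$ be the set of those equal to some $Z_k$. These two sets are disjoint. Let $\Sigma_S$ and $\Sigma_T$ be the divisors attached to $\wS$ and $\wT$ in Lemma \ref{lem:hyp}. By parts (a) and (d) of the proposition,
\begin{equation}\label{eq:count}
n\leq\ell\Big(D+\Sigma_T+\sum_{P\in\cA}P\Big),\qquad n\leq\ell\Big(E+\Sigma_S+\sum_{P\in\cB}P\Big).
\end{equation}

\textbf{Case (1):} $\gamma<g$. Lemma \ref{lem:hyp} gives $\deg\Sigma_S\leq2g$ and $\deg\Sigma_T\leq4g$. So \eqref{eq:count} yields $|\cA|\geq n-s-5g$ and $|\cB|\geq n-t-4g$. Since $s+t\leq8g+4$, we get $|\cX(\fq)|\geq2n-17g-4$, as required.

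\textbf{Case (2):} $\gamma=g$. As $s,t>g$, the divisors $D$ and $E$ are nonspecial. By Proposition \ref{prop:alglift}(b) and Riemann--Roch,
\[ \deg D=s-1+g,\qquad\deg E=t-1+g,\qquad\wS=L(D),\qquad\wT=L(E). \]
Both divisors are very ample, so $\Sigma_S=\Sigma_T=0$. Now \eqref{eq:count} gives $|\cA|\geq n-s$ and $|\cB|\geq n-t$. It remains to find a further rational place for each element of $R=\alpha\cup\beta\cup I_0$, a set of size $s+t+g-1$.

Let $V$ be $\wT$ or a hyperplane of it, and let $Z$ be its base divisor, so that $\deg Z\leq1$. We have $\ell(D-E+Z)=g+1+\deg Z$. Lemma \ref{lem:pencil} then gives $\dim\wS V\geq|R|-\deg Z$, that is,
\begin{equation}\label{eq:surj}
\wS V=L(D+E-Z).
\end{equation}
Taking $V=\wT$, we see that $S*T=\fq^R$ and that $S*T\to ST\cong L(D+E)$ is an isomorphism. The coordinates therefore give independent linear forms $\varphi_i$ on $L(D+E)$, for $i\in R$, with
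\[ \varphi_i([x][y])=a_i(x)b_i(y)\qquad(x\in S,\ y\in T). \]
Since $\varphi_i\neq0$, the spaces $\wS_i$ and $\wT_i$ are hyperplanes. Since $\varphi_i$ kills $\wS\wT_i$, \eqref{eq:surj} shows that the base divisor of $\wT_i$ is a rational place $P_i$ and that $\ker\varphi_i=L(D+E-P_i)$. Hence the $P_i$ are distinct, $\wT_i=L(E-P_i)$ and $\wS_i=L(D-P_i)$.

Suppose that $P_i=Y_j$. Then $\wT_j=L(E-P_i)=\wT_i$. Choose $y\in T_j$ with $[y]\notin L(E-2P_i)$. The vector $x_j*y$ lies in $S*T$, and its $i$-th coordinate is $a_i(x_j)b_i(y)=0$. So $\tilde x_j[y]\in L(D+E-P_i)$. This is impossible, because the extra pole of $\tilde x_j$ at $P_i$ exactly cancels the zero of $[y]$. Thus $P_i\notin\cA$, and in the same way $P_i\notin\cB$. We conclude that
\[ |\cX(\fq)|\geq(n-s)+(n-t)+|R|=2n+g-1.\qedhere \]
\end{proof}

\section{Bilinear complexity of finite fields}\label{sec:appl}

We begin with the converse of Shokrollahi's theorem and its analogue in genus two.

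\begin{theorem}\label{th:converse}
Let $q$ be any prime power.
\begin{enumerate}[(a)]
\item If $n\geq100$, then $\mu_q(n)=2n$ if and only if $q+2<2n\leq N_q(1)$.
\item If $n\geq256$, then $\mu_q(n)=2n+1$ if and only if $N_q(1)<2n<N_q(2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $m=\lfloor2\sqrt q\rfloor$.

(a) If the inequalities hold, then $\mu_q(n)=2n$ by the theorem of Winograd and de Groote and by Proposition \ref{prop:CC}. Conversely, let $\mu_q(n)=2n$, so that $2n>q+2$. By Theorem \ref{th:main}, either $2n\leq N_q(1)$ or $2n\leq q+22$. In the second case $q\geq178$, so $m\geq26$, and again $2n\leq N_q(1)$ by \eqref{eq:Nq}.

(b) By (a) and the theorem of Winograd and de Groote, $\mu_q(n)>2n$ exactly when $2n>N_q(1)$. So the inequalities are sufficient, by Proposition \ref{prop:CC}. Conversely, let $\mu_q(n)=2n+1$. By Theorem \ref{th:main}, either $2n+1\leq N_q(2)$ or $2n+1\leq N_q(1)+39$. In the second case $q+m\geq473$, so $m\geq41$. Then \eqref{eq:Nq} gives $N_q(2)\geq q+m+40\geq N_q(1)+39$.
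\end{proof}

\begin{remark}
For $q\geq196$, part (a) holds for every $n\geq2$, since $n<100$ then implies $2n\leq q+2$. Some restriction is needed in general, because $\mu_2(3)=6$ while $N_2(1)=5$.
\end{remark}

Next we obtain a lower bound with no restriction on the parameters.

\begin{corollary}\label{cor:lower}
For every $q$ and every $n\geq2$,
\[ \mu_q(n)\geq2n-1+\min\left\{\frac{\sqrt n-4}{6},\ \frac{2n-q-2}{2\sqrt q+17}\right\}. \]
\end{corollary}
\begin{proof}
Write $\mu_q(n)=2n+g-1$. If $g=0$, then $2n\leq q+2$ and the bound holds. If $n<(6g+4)^2$, then $g>(\sqrt n-4)/6$. Otherwise $q\geq3$ by Lemma \ref{lem:code}, and Theorem \ref{th:main} together with \eqref{eq:Nq} gives $2n+g-1\leq q+1+g(2\sqrt q+18)$.
\end{proof}

Maximal curves show that the term $(2n-q-2)/(2\sqrt q)$ has the right size.

\begin{corollary}\label{cor:exact}
Let $q=r^2$ and $1\leq g\leq r/9$. Suppose that a maximal curve of genus $g$ exists over $\fq$. Then $\mu_q(n)=2n+g-1$ whenever
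\[ (g-1)(2r-1)<2n-q-2\leq g(2r-1). \]
\end{corollary}
\begin{proof}
The upper bound is Proposition \ref{prop:CC}. Suppose that $\mu_q(n)=2n+g'-1$ with $g'<g$. Since $2n>q+2$, we have $g'\geq1$. Moreover $n>r^2/2\geq(6g'+4)^2$ and $2r\geq18g'+3$. Both cases of Theorem \ref{th:main} then give $2n+g'-1\leq q+1+2g'r$. This means $2n-q-2\leq g'(2r-1)$, a contradiction.
\end{proof}

\begin{remark}
If $r$ is odd and $2g+1$ divides $r+1$, then $y^2=x^{2g+1}+1$ is covered by the Hermitian curve, and hence is maximal of genus $g$. So Corollary \ref{cor:exact} gives exact values for every $g$, for infinitely many $q$. If $r\equiv3\pmod4$, the maximal curve $y^r+y=x^4$ has genus $3(r-1)/2$. For $q=r^2$, Proposition \ref{prop:CC} and Corollary \ref{cor:lower} then show that $\mu_q(q)-2q$ has order exactly $\sqrt q$.
\end{remark}

\section{Conclusions and open problems}

We have shown that a subspace of $\fqn$ with a small product comes from a Riemann--Roch space. As a consequence, computing $\mu_q(n)$ just beyond the range of Winograd and de Groote is essentially the problem of finding curves of small genus with many points. The following questions remain.

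\begin{itemize}
\item For which pairs with $q<196$ and $n<100$ does Theorem \ref{th:converse}(a) hold?
\item Does Theorem \ref{th:main} extend to $g\leq cn$, for an absolute constant $c>0$? This would give $\mu_q(n)\geq(2+c'/\sqrt q)\,n$ for large $n$, which matches the order of the known upper bounds when $q$ is a square.
\item Can the term $18g+3$ in Theorem \ref{th:main} be replaced by $3(g-\gamma)$, as interpolation at places of degree two suggests?
\item Can the hypothesis $q>2d$ be removed from Theorem \ref{th:lift}?
\end{itemize}

\medskip
\noindent\emph{Correction.} The sentence introducing Proposition \ref{prop:CC} misnames the author of \cite{Ran}. That form of the construction, and the proof recalled there, are due to H. Randriambololona.

\end{document}
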